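\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Var}{\operatorname{Var}}

\title{Consistency of Rolling Validation:\\ A Short Proof under Mean-Square Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted rolling validation tunes an online estimator by scoring it on each new observation before that observation is used for training. Zhang and Lei proved that it selects the better of two stable estimator sequences with probability tending to one. We give a self-contained, one-page proof of their theorem. The main step is to apply the Efron--Stein inequality to the \emph{square root} of the excess risk, at one sample size at a time. This removes the need to follow the influence of an observation along the trajectory, which is the hardest part of the original analysis. The same proof works under a weaker stability condition and gives a polynomial bound on the probability of a wrong selection.
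\end{abstract}

\section{Introduction}

An online estimator revises its fit whenever a new observation arrives. Its accuracy depends on step sizes, numbers of basis functions and other hyperparameters that change with the sample size. Tuning such a method therefore means choosing between whole sequences of estimators.

Zhang and Lei \cite{ZL} proposed weighted rolling validation (wRV) for this task. Each candidate predicts the next response, the squared errors are accumulated with polynomial weights, and the candidate with the smallest total is selected. Their main result \cite[Theorem~4.1]{ZL} says that, under moment and stability conditions, wRV consistently selects a candidate that has a better convergence rate, or the same nonparametric rate with a better constant.

Their proof splits each wRV statistic into three sums and establishes a concentration lemma for each. The difficult sum is that of the excess risks, which are dependent because successive estimates share almost all their training data. They expand it into a double sum over training and validation times, exchange the order of summation, and treat three ranges of exponents separately. This step uses an almost-sure bound on the conditional stability of the estimator.

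In this work, we show that the dependence between the risks need not be analyzed at all. The stability condition already forces each individual risk to be close to its mean, so the deviations can be added by the triangle inequality. To see this, we work with the square root of the risk. It is a norm, so replacing one observation moves it no further than it moves the estimator. The theorem then follows from one short lemma and one application of Markov's inequality, for both kinds of risk gap and all weighting exponents at once.

\paragraph{Related work.}
The procedure and the consistency theorem are due to Zhang and Lei \cite{ZL}, and a batch counterpart is due to Yang \cite{Yang}. Lei's monograph also proves a version of the theorem \cite[Theorem~3.12]{Lei}. We have not examined that proof in detail, and our step-by-step comparisons refer to \cite{ZL}. Like \cite{ZL}, we use the martingale structure of one-step-ahead validation errors, which is familiar from progressive validation \cite{BKL}.

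The other tools are also classical. The Efron--Stein inequality \cite{ES,Steele} is standard in stability analyses of cross-validation \cite{KKV,Bayle,Lei}. We include the usual martingale proof of the form we need (cf.\ \cite[Theorem~3.1]{BLM}); the identity behind it is used in \cite{ZL} too. Combining martingale differences with the triangle inequality for a norm goes back to Yurinskii \cite{Yur}, and Devroye \cite{Dev} used this approach for the $L_1$ error of density estimators. We pass from the norm to its square by the computation behind Le Cam's inequality between the total variation and Hellinger distances \cite[Lemma~2.3]{Tsy}. Our contribution is the observation that these fixed-sample tools give the whole online theorem.

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $\|\cdot\|$ for the norm of $L_2(P_X)$, where $P_X$ is the covariate distribution. The first $i$ observations generate the $\sigma$-algebra $F^i$, and $F^0$ is trivial. The variable $X\sim P_X$ is independent of all training data. Constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ do not depend on $i$, $j$ or $n$.

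\section{Online Model Selection by Weighted Rolling Validation}

We observe a stream of identically distributed pairs $Z_i=(X_i,Y_i)\in\mathbb{R}^p\times\mathbb{R}$ with $\E[Y_1^2]<\infty$. The regression function is $f_0(x)=\E[Y_1\mid X_1=x]$, and the noise is $\epsilon_i=Y_i-f_0(X_i)$. An estimator sequence consists of measurable functions $\hat f_i(x)=\hat f_i(x;Z_1,\dots,Z_i)$, which need not be symmetric in the observations. The excess risk at step $i$ is the random variable
\[
r(\hat f_i)=\|\hat f_i-f_0\|^2 .
\]
For a weighting exponent $\xi\ge0$, the wRV statistic is
\[
\RV_n(\hat f)=\sum_{i=1}^n i^{\xi}\{\hat f_i(X_{i+1})-Y_{i+1}\}^2 .
\]
The definition in \cite{ZL} also has a term with $i=0$. All candidates there start from the zero function, so that term cancels in every comparison and we omit it.

\section{Consistency of Rolling Validation}

As in \cite{ZL}, we compare two candidates; a union bound then covers any fixed number. The first condition concerns the data.

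\begin{assumption}\label{ass:iid}
The observations are IID, and $\E[\epsilon_1^2\mid X_1]\le\sigma^2<\infty$ almost surely.
\end{assumption}

The second condition bounds the estimation error in terms of an exponent $a\in[0,1]$.

\begin{assumption}\label{ass:moment}
We have $\E[r(\hat f_i)]<\infty$ for every $i$, and
\[
\limsup_{i\to\infty}\ i^{2a}\,\E\big[\{\hat f_i(X)-f_0(X)\}^4\big]<\infty .
\]
\end{assumption}

By the Cauchy--Schwarz inequality, this implies $\E[r(\hat f_i)]\lesssim i^{-a}$.

The third condition limits the effect of a single observation, in terms of an exponent $b>0$. For a function $U$ of the sample, let $U^{(j)}$ be its value after $Z_j$ is replaced by an independent copy, and put $\nabla_jU=U-U^{(j)}$.

\begin{assumption}[Mean-square stability]\label{ass:stab}
For all $i\ge1$ and $j\in[i]$, we have $\E\|\nabla_j\hat f_i\|^2\lesssim i^{-2b}$.
\end{assumption}

\begin{remark}\label{rem:stab}
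Zhang and Lei assume that $\E[\{\nabla_j\hat f_i(X)\}^2\mid F^j]\le C i^{-2b}$ almost surely. Taking expectations gives Assumption~\ref{ass:stab}. The converse fails: for the sample mean of standard normal responses, the conditional moment is the unbounded variable $(Y_j^2+1)/i^2$, yet Assumption~\ref{ass:stab} holds with $b=1$. In \cite[Remark~4.4]{ZL}, mean-square stability is allowed at the price of sup-norm convergence of the estimator. We do not need that extra condition.
\end{remark}

We can now state the theorem, in which $\{g_i\}$ is the better sequence.

\begin{theorem}\label{th:main}
Let Assumption~\ref{ass:iid} hold. Let $\{h_i\}$ and $\{g_i\}$ satisfy Assumptions~\ref{ass:moment} and~\ref{ass:stab} with exponents $(a_h,b_h)$ and $(a_g,b_g)$, where
\begin{equation}\label{eq:exponents}
a_h<1,\qquad b_h>\frac12+\frac{a_h}2,\qquad b_g>\frac12+a_h-\frac{a_g}2 .
\end{equation}
Suppose that
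\begin{equation}\label{eq:M}
M_h:=\liminf_{i\to\infty}i^{a_h}\E[r(h_i)]>0,\qquad
M_g:=\limsup_{i\to\infty}i^{a_g}\E[r(g_i)]<\infty,
\end{equation}
and that one of the following holds:
\begin{enumerate}
\item (better rate) $a_g>a_h$;
\item (better constant) $a_g=a_h$ and $M_g<M_h$.
\end{enumerate}
Then, for every fixed $\xi\ge0$,
\[
\lim_{n\to\infty}\PP\big[\RV_n(g)<\RV_n(h)\big]=1 .
\]
More precisely, the complementary probability is $O(n^{-\delta})$, where
\begin{equation}\label{eq:delta}
\delta=\min\Big\{\frac{1-a_h}2,\ \ b_h-\frac12-\frac{a_h}2,\ \ b_g-\frac12-a_h+\frac{a_g}2\Big\}>0 .
\end{equation}
\end{theorem}

Appendix~\ref{app:main} contains the proof, and Section~\ref{sec:sketch} explains the idea.

\begin{remark}
Theorem~\ref{th:main} contains \cite[Theorem~4.1]{ZL}. The exponent conditions \eqref{eq:exponents} and the two cases are the same as there. Assumptions 4.1 and 4.4 of that paper give our Assumptions~\ref{ass:iid} and~\ref{ass:moment}, its Assumptions 4.2 and 4.3 give \eqref{eq:M}, and its Assumption 4.5 gives our Assumption~\ref{ass:stab} by Remark~\ref{rem:stab}.
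\end{remark}

\subsection{Outline of the Analysis and the Key Lemma}\label{sec:sketch}

Given the past, the expected difference between the two validation losses at step $i$ is $r(h_i)-r(g_i)$. The deviations from these conditional means are martingale differences, and their sum is easy to control. It remains to show that the two risks fluctuate by less than the gap between their means, which has order $i^{-a_h}$. The next lemma does this at a single sample size.

\begin{lemma}\label{lem:risk}
If the observations are independent and $\E[r(\hat f_i)]<\infty$, then
\[
\E\big|r(\hat f_i)-\E[r(\hat f_i)]\big|
\le 2\Big(\E[r(\hat f_i)]\,\sum_{j=1}^i\E\|\nabla_j\hat f_i\|^2\Big)^{1/2}.
\]
Under Assumptions~\ref{ass:moment} and~\ref{ass:stab}, the right side is $O(i^{1/2-b-a/2})$.
\end{lemma}

The lemma is proved in Appendix~\ref{app:risk}. It also explains the two stability conditions in \eqref{eq:exponents}: they say exactly that $i^{1/2-b-a/2}=o(i^{-a_h})$ for each candidate.

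\begin{remark}
In the better-rate case, $\{g_i\}$ need not be stable at all. In place of the lemma, the proof can use the trivial bound $\E|r(g_i)-\E[r(g_i)]|\le2\E[r(g_i)]\lesssim i^{-a_g}$. The last entry in \eqref{eq:delta} then becomes $a_g-a_h$.
\end{remark}

\section{Discussion}

Adding the risk deviations by the triangle inequality may look wasteful. However, the weighted sum of the bounds in Lemma~\ref{lem:risk} has order $n^{\xi+3/2-b-a/2}$ whenever this exponent is positive. This is the same power of $n$ that the double-sum analysis gives in \cite[Lemma~4.4]{ZL}.

The square root is what allows the weaker stability condition. A perturbation of the risk is a product of the perturbation of the estimator and the estimation error, and the second moment of a product is not controlled by the second moments of its factors. A perturbation of the norm is bounded by the first factor alone.

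We have treated a fixed number of candidates. The extension to a diverging number in \cite[Section~5]{ZL} is a separate result under sub-Weibull tail conditions, and we do not reprove it.

\begin{thebibliography}{99}

\bibitem{Bayle} P. Bayle, A. Bayle, L. Janson and L. Mackey (2020). Cross-validation confidence intervals for test error. \emph{Advances in Neural Information Processing Systems} 33.

\bibitem{BKL} A. Blum, A. Kalai and J. Langford (1999). Beating the hold-out: bounds for $K$-fold and progressive cross-validation. \emph{Proceedings of COLT}, 203--208.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart (2013). \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press.

\bibitem{Dev} L. Devroye (1991). Exponential inequalities in nonparametric estimation. In \emph{Nonparametric Functional Estimation and Related Topics}, 31--44. Kluwer.

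\bibitem{ES} B. Efron and C. Stein (1981). The jackknife estimate of variance. \emph{Annals of Statistics} 9, 586--596.

\bibitem{KKV} S. Kale, R. Kumar and S. Vassilvitskii (2011). Cross-validation and mean-square stability. \emph{Innovations in Computer Science}.

\bibitem{Lei} J. Lei (2025). A modern theory of cross-validation through the lens of stability. \emph{Foundations and Trends in Statistics} 1(3--4), 391--548. Theorem numbering follows arXiv:2505.23592.

\bibitem{Steele} J. M. Steele (1986). An Efron--Stein inequality for nonsymmetric statistics. \emph{Annals of Statistics} 14, 753--758.

\bibitem{Tsy} A. B. Tsybakov (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem{Yang} Y. Yang (2007). Consistency of cross validation for comparing regression procedures. \emph{Annals of Statistics} 35, 2450--2473.

\bibitem{Yur} V. V. Yurinskii (1974). Exponential bounds for large deviations. \emph{Theory of Probability and Its Applications} 19, 154--155.

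\bibitem{ZL} T. Zhang and J. Lei (2023). Online estimation with rolling validation: adaptive nonparametric estimation with streaming data. arXiv:2310.12140.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

\begin{proof}
Write $a=a_h$, and let $u_i=(h_i-f_0)(X_{i+1})$ and $v_i=(g_i-f_0)(X_{i+1})$. Then
\[
S_n:=\RV_n(h)-\RV_n(g)=\sum_{i=1}^n i^\xi D_i,
\qquad D_i=u_i^2-v_i^2-2\epsilon_{i+1}(u_i-v_i).
\]
Each $D_i$ is integrable. Given $F^i$ and $X_{i+1}$, the noise $\epsilon_{i+1}$ has mean zero and variance at most $\sigma^2$. In particular,
\[
d_i:=\E[D_i\mid F^i]=r(h_i)-r(g_i).
\]
There is an index $m$ such that, for all $i\ge m$,
\begin{align}
\E[D_i]&=\E[r(h_i)]-\E[r(g_i)]\gtrsim i^{-a},\label{eq:gap}\\
\E[D_i^2]&\lesssim \E[u_i^4+v_i^4]+\sigma^2\,\E[u_i^2+v_i^2]\lesssim i^{-a},\label{eq:second}\\
\E\big|d_i-\E[d_i]\big|&\lesssim i^{1/2-b_h-a_h/2}+i^{1/2-b_g-a_g/2}\lesssim i^{-a-\delta}.\label{eq:fluct}
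\end{align}
Here \eqref{eq:gap} holds because $\liminf_i i^a\,\E[D_i]$ is at least $M_h>0$ in case~1 and at least $M_h-M_g>0$ in case~2. The bound \eqref{eq:second} follows from Assumption~\ref{ass:moment} and $a_g\ge a\ge0$. The bound \eqref{eq:fluct} follows from Lemma~\ref{lem:risk} and the definition of $\delta$.

For $i\ge m$, write $D_i-\E[D_i]=(D_i-d_i)+(d_i-\E[d_i])$. The variables $D_i-d_i$ are martingale differences, hence orthogonal, and their second moments are at most $\E[D_i^2]$. The finitely many terms with $i<m$ contribute a constant. So the triangle and Cauchy--Schwarz inequalities give
\begin{align*}
\E\big|S_n-\E[S_n]\big|
&\le O(1)+\Big(\sum_{i=m}^n i^{2\xi}\,\E[D_i^2]\Big)^{1/2}
+\sum_{i=m}^n i^{\xi}\,\E\big|d_i-\E[d_i]\big|\\
&\lesssim 1+n^{\xi+(1-a)/2}+n^{\xi+1-a-\delta}
\ \lesssim\ n^{\xi+1-a-\delta},
\end{align*}
where we used \eqref{eq:second}, \eqref{eq:fluct} and $1-a-\delta\ge(1-a)/2>0$. By \eqref{eq:gap}, we have $\E[S_n]\gtrsim n^{\xi+1-a}$ for all large $n$. For such $n$, Markov's inequality yields
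\[
\PP[S_n\le0]\le\frac{\E|S_n-\E[S_n]|}{\E[S_n]}\lesssim n^{-\delta}.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:risk}}\label{app:risk}

\begin{proof}
Let $R=\|\hat f_i-f_0\|$ and $s=(\E[R^2])^{1/2}$, so that $r(\hat f_i)=R^2$. The triangle inequality gives $|\nabla_jR|\le\|\nabla_j\hat f_i\|$. By independence, $\E[R^{(j)}\mid F^j]=\E[R\mid F^{j-1}]$. Hence the variables
\[
\E[\nabla_jR\mid F^j]=\E[R\mid F^j]-\E[R\mid F^{j-1}],\qquad j\in[i],
\]
are orthogonal and sum to $R-\E[R]$. Jensen's inequality now gives the Efron--Stein bound
\[
\Var(R)\le\sum_{j=1}^i\E[(\nabla_jR)^2]\le\sum_{j=1}^i\E\|\nabla_j\hat f_i\|^2 .
\]
By the Cauchy--Schwarz inequality,
\begin{align*}
\big(\E|R^2-s^2|\big)^2
&\le\E[(R-s)^2]\;\E[(R+s)^2]\\
&=(2s^2-2s\,\E[R])(2s^2+2s\,\E[R])=4s^2\Var(R).
\end{align*}
The last two displays prove the inequality. Under Assumptions~\ref{ass:moment} and~\ref{ass:stab}, we have $s^2\lesssim i^{-a}$ and $\sum_{j=1}^i\E\|\nabla_j\hat f_i\|^2\lesssim i^{1-2b}$, which gives the stated order.
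\end{proof}

\end{document}
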